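\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dn}{\partial_\perp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{Dispersive shock waves and soliton resolution for the Novikov equation with step-like initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time behavior of the Novikov equation
\[
u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx}
\]
for initial data that tend to arbitrary positive constants $\ka_\pm$ as $x\to\pm\infty$. The initial momentum is assumed to be bounded, nonnegative, and the sum of a function of bounded variation and an integrable function. No smallness, rate of convergence or spectral condition is imposed. If $\ka_-<\ka_+$, the solution resolves into a rarefaction wave and solitons. If $\ka_->\ka_+$, it resolves into a dispersive shock wave and solitons. The shock fills an explicit sector $\xi_-<x/t<\xi_+$, where the solution is locally $C^1$-close to a periodic travelling wave determined by $x/t$ and $\ka_\pm$. It has a single phase however large the jump is. The description covers the whole line, including the edges of the sector. This proves the Gurevich--Pitaevskii picture for an equation with a $3\times3$ Lax pair.
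\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of the Novikov equation between two nonzero backgrounds,
\begin{align}
&u_t-u_{txx}+4u^2u_x=3uu_xu_{xx}+u^2u_{xxx},\qquad x\in\R,\ t>0,\label{nov}\\
&u(x,0)=u_0(x),\qquad u_0(x)\to\ka_\pm>0\quad\text{as }x\to\pm\infty .\label{data}
\end{align}
For the momentum $m=u-u_{xx}$ the equation reads
\begin{equation}\label{mom}
m_t+u^2m_x+3uu_xm=0 .
\end{equation}
Throughout, $u_0=\frac12e^{-|x|}*m_0$, where
\begin{equation}\label{H}
0\le m_0\in L^\infty(\R),\qquad m_0=\bar m+m_1,\quad \bar m\in BV(\R),\quad \bar m(\pm\infty)=\ka_\pm,\quad m_1\in L^1(\R).
\end{equation}
A sharp step is allowed, and so is any monotone profile, however slowly it approaches its limits.

Equation \eqref{nov} was found by Novikov \cite{Nov}, and its $3\times3$ Lax pair by Hone and Wang \cite{HW}. Hone, Lundmark and Szmigielski \cite{HLS} computed the multipeakons, and used total positivity to show that positive peakon data have real spectrum. Matsuno \cite{Mat} constructed the smooth multisolitons on a constant background; their stability is studied in \cite{EJL}. For $\ka_-=\ka_+$, Boutet de Monvel, Shepelsky and Zielinski \cite{BSZ} formulated a Riemann--Hilbert problem. Yang and Fan \cite{YF} derived from it the long-time asymptotics for generic Schwartz perturbations, and Wang, Zhou and Fan \cite{WZF} treated a transition zone.

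When $\ka_-\ne\ka_+$, a structure of amplitude $O(1)$ and width $O(t)$ must join the two backgrounds. For the KdV equation, Gurevich and Pitaevskii \cite{GP} predicted from Whitham's theory \cite{Whi} that it is either a rarefaction wave or a modulated periodic wave, called a dispersive shock. Early mathematical results are due to Khruslov \cite{Khr}, Lax and Levermore \cite{LL} and Venakides \cite{Ven}. The nonlinear steepest descent method \cite{DZ,DVZ} later gave detailed asymptotics for KdV \cite{EGKT,AELT,EPT} and for the Camassa--Holm equation \cite{Min}. These works concern second-order spectral problems and data that approach the backgrounds quickly. We know of no corresponding result for the Novikov equation, or for its $3\times3$ relative, the Degasperis--Procesi equation.

We solve this problem for all data \eqref{H}. The space-time regions are shown in Figure \ref{fig}, and the precise statement is Theorem \ref{main} in Section \ref{s7}. If $\ka_-\le\ka_+$, put $\xi_\pm=4\ka_\pm^2$. If $\ka_->\ka_+$, define $k_0>0$ and $\gamma_0\in(0,1)$ by
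\[
(1+k_0^2)\sqrt{4+k_0^2}=2\ka_-^2/\ka_+^2,\qquad (1-\gamma_0^2)\sqrt{4-\gamma_0^2}=2\ka_+^2/\ka_-^2,
\]
and put
\begin{equation}\label{edges}
\xi_-=\ka_-^2\min_{0\le k\le k_0}\Big(1+\frac{3(1-k^2)}{(1+k^2)^2}\Big),\qquad
\xi_+=\ka_+^2\,\frac{4-\gamma_0^2}{1-\gamma_0^2}.
\end{equation}
For $x/t\le\xi_-$ the solution tends to $\ka_-$. For $x/t>\xi_+$ it tends to $\ka_+$, apart from exactly one soliton for each eigenvalue. In between, it approaches $\frac12\sqrt{x/t}$ if $\ka_-<\ka_+$, and a modulated periodic wave if $\ka_->\ka_+$.

The dispersion relation is not convex, and the trailing speed $\xi_-$ stays at $\frac58\ka_-^2$ once $\ka_-^2\ge2\sqrt7\,\ka_+^2$. Even then no multiphase region appears. Related effects in the Camassa--Holm modulation equations were studied in \cite{GPT}. Our theorem identifies the periodic wave up to translation. It does not give its phase or a rate of convergence.

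\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[yellow!20] (0,0)--(1,3)--(-3,3)--(-3,0);
\fill[blue!15] (0,0)--(1,3)--(5.4,3);
\fill[green!15] (0,0)--(5.4,3)--(8,3)--(8,0);
\draw[->] (-3.2,0)--(8.4,0) node[right]{$x$};
\draw[->] (0,0)--(0,3.4) node[above]{$t$};
\draw[thick] (0,0)--(1,3) node[above]{$\xi_-$};
\draw[thick] (0,0)--(5.4,3) node[above]{$\xi_+$};
\draw[dashed] (0,0)--(7.4,3);
\draw[dashed] (0,0)--(8,2.2);
\node at (-1.5,1.5){$u\to\ka_-$};
\node[align=center] at (2.3,2.4){\footnotesize rarefaction or\\[-2pt]\footnotesize dispersive shock};
\node at (6,0.6){$\ka_+$ and solitons};
\end{tikzpicture}
\caption{\footnotesize The space-time regions, separated by the rays $x=\xi_\pm t$. Dashed rays carry solitons.}
\label{fig}
\end{figure}

Our method does not use a Riemann--Hilbert problem. We first compute only the exponential growth rate of the Lax eigenfunctions along a ray. It solves a free boundary problem, which plays the role of the Lax--Levermore problem \cite{LL} and of the $g$-function \cite{DVZ}. The main step shows that this crude information already forces every local limit of the solution to be reflectionless. This step is a space-time counterpart of theorems of Breimesser and Pearson \cite{BP} and Remling \cite{Rem} on spatial shifts of second-order operators, and has a different proof. Two classical ideas are also used: squaring the complex gradient in a boundary obstacle problem (cf.\ Lewy \cite{Lew}), and building a commuting matrix from a function on the spectral curve \cite{Kri}.

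Section \ref{s2} constructs the global solution and a $2\times2$ Herglotz matrix $M$ attached to the $3\times3$ problem. Section \ref{s3} derives and solves the free boundary problem. Section \ref{s4} describes the limits of $M$ on bands and gaps, and Section \ref{s5} recovers the local profile from them. Solitons are counted in Section \ref{s6}. The results are assembled in Section \ref{s7}.

\section{Direct scattering and the Weyl matrix}\label{s2}

For $Z,Y\in\C^2$ with components $[Z]_i,[Y]_i$ we write
\[
Z\wedge Y=[Z]_1[Y]_2-[Z]_2[Y]_1,\qquad Z\odot Y=\tfrac12(ZY^T+YZ^T),\qquad \rho(Z)=\im\big([Z]_2\overline{[Z]_1}\big).
\]
The quantity $\rho$ is invariant under $SL_2(\R)$. The \emph{slope} of $Z$ is $[Z]_2/[Z]_1$. We use three standard facts.

\begin{itemize}
\item[(F1)] If $\varphi$ is analytic in the disc $|\la-\la_*|<\delta$ and $|\varphi|\le C|\im\la|^{-k}$ there, then $|\varphi(\la_*)|\le c_kC\delta^{-k}$. This follows by averaging $\log|\varphi|$.
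\item[(F2)] Suppose subharmonic functions on a domain are locally uniformly bounded above and converge locally uniformly off $\R$. Then the limit extends subharmonically across $\R$. If it is negative at a point, the sequence is eventually bounded by a negative constant near that point \cite[Theorem 4.1.9]{Hor}.
\item[(F3)] The measure of a Herglotz function $\varphi$ has absolutely continuous density $\pi^{-1}\im\varphi(\la+i0)$, and its mass on a compact set is at most $C\im\varphi(i)$. Locally uniform convergence of the functions implies vague convergence of the measures.
\end{itemize}

\subsection{Lax pair, constant states and travelling waves}

For $\Psi=(f,p,g)^T$ the Lax pair is $\Psi_x=U\Psi$, $(\partial_t+u^2\partial_x)\Psi=V\Psi$, with
\begin{equation}\label{lax}
U=\begin{pmatrix}0&1&0\\1&0&m\\-\la m&0&0\end{pmatrix},\qquad
V=\begin{pmatrix}uu_x&0&-u/\la\\u^2+u_x^2&-uu_x&-u_x/\la\\-u_x&u&1/\la\end{pmatrix}.
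\end{equation}
This is \cite[(4.1)--(4.2)]{HLS} with $(f,p,g)=(\psi_3,\psi_1,z\psi_2)$ and $\la=-z^2$. If $\Psi$ is a solution at $\la$ and $\tilde\Psi$ one at $-\la$, then
\[
\langle\Psi,\tilde\Psi\rangle=p\tilde f-f\tilde p-g\tilde g/\la
\]
is independent of $x$ and $t$.

For $u\equiv\ka>0$ the solutions are $(1,\nu,-\la\ka/\nu)^Te^{\nu x+\ka^2(\nu^{-1}-\nu)t}$, where $\nu-\nu^3=\la\ka^2$. For nonreal $\la$ the roots have distinct real parts, and we order them by $\re\nu_1>\re\nu_2>\re\nu_3$. Then $\nu_3(\la)=-\nu_1(-\la)$, $\nu_1(0)=1$, and $\nu_1$ is analytic off $[\la(\ka),\infty)$. Here
\[
\la(\ka)=\frac{2}{3\sqrt3\,\ka^2},\qquad \la_\pm=\la(\ka_\pm),\qquad \la_{\min}=\min\la_\pm,\qquad \la_{\max}=\max\la_\pm .
\]
The difference $\gamma=\nu_1-\nu_2$ satisfies $(1-\gamma^2)\sqrt{4-\gamma^2}=2\la/\la(\ka)$. Put
\begin{equation}\label{speed}
s_\ka(\la)=\ka^2\Big(1+\frac1{\nu_1\nu_2}\Big)=\ka^2\frac{4-\gamma^2}{1-\gamma^2}.
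\end{equation}
On $(0,\la(\ka))$ we have $\gamma>0$, and $s_\ka$ decreases from $\infty$ to $4\ka^2$. On the upper side of $(\la(\ka),\infty)$ we have $\gamma=-ik$ with $k(\la)>0$ and $k'(\la)>0$. There the group velocity is
\[
c_\ka(\la)=\frac{d(ks_\ka)}{dk}=\ka^2\Big(1+\frac{3(1-k^2)}{(1+k^2)^2}\Big)<4\ka^2 .
\]
In all cases $\xi_+=s_{\ka_+}(\la_{\min})$. If $\ka_->\ka_+$, then $\xi_-=\min_{[\la_-,\la_+]}c_{\ka_-}$.

Introduce the matrix
\begin{equation}\label{L}
\mathcal L(s,v,w,b;\la)=\begin{pmatrix}vw&s-v^2&-v/\la\\ s+w^2&-vw&b-w/\la\\-w-\la b&v&1/\la\end{pmatrix}.
\end{equation}
Its eigenvalues are the roots of
\begin{gather}
\mu^3-\mu^2/\la-A\mu+s^2/\la+B\la=0,\label{cubic}\\
A=sw^2+s(s-v^2)+2vb,\qquad B=b^2(s-v^2).\label{AB}
\end{gather}
For $(v,w,b)=(u,u_x,(s-u^2)m)$ it equals $V+(s-u^2)U$. In particular, for the constant state $\ka$ we have $B=\ka^2(s-\ka^2)^3$, and the roots are
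\begin{equation}\label{mu0}
\mu_j=s\nu_j+\ka^2(\nu_j^{-1}-\nu_j),\qquad \mu_i-\mu_j=(\nu_i-\nu_j)\Big(s-\ka^2-\frac{\ka^2}{\nu_i\nu_j}\Big).
\end{equation}

By \eqref{mom}, $v(x-st)$ is a travelling wave whenever
\begin{equation}\label{ode}
v-v''=|B|^{1/2}|s-v^2|^{-3/2},\qquad B(s-v^2)>0 .
\end{equation}
With $w=v'$ and $b=(s-v^2)(v-v'')$, the quantity $A$ is a first integral of \eqref{ode}.

\begin{lemma}\label{phase}
A bounded nonnegative solution of \eqref{ode} on $\R$ is constant, homoclinic or periodic. A nonconstant periodic solution is determined up to translation by $(s,A,B)$, and oscillates around an equilibrium in $(\frac12\sqrt s,\sqrt s)$. If $s>4\ka^2$, the bounded nonnegative solutions with the same $(s,A,B)$ as the constant $\ka$ are $\ka$ itself and the translates of one even homoclinic solution, which exceeds $\ka$ everywhere.
\end{lemma}

\begin{proof}
If $B<0$, then $v''$ is a strictly increasing function of $v$, so bounded solutions are constant. If $B>0$, the equilibria solve $v(s-v^2)^{3/2}=\sqrt B$. The left side increases on $(0,\frac12\sqrt s)$ and decreases on $(\frac12\sqrt s,\sqrt s)$. So there are at most two equilibria, and when there are two, the smaller is a saddle and the larger a center. The potential tends to $+\infty$ at $\sqrt s$. The assertions now follow from the phase portrait.
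\end{proof}

For $\ka=\ka_+$ we denote this homoclinic solution by $Q_s$. It is the soliton of speed $s$.

\subsection{Spectral analysis}

In this subsection time is fixed. We assume that $0\le m\in L^\infty$, that $m$ does not vanish a.e.\ on any half-line, and that $\int_x^{x+1}m\le K$ for all $x$. All constants depend only on $K$. We have
\[
u-u_x=\int_{-\infty}^xe^{y-x}m\,dy,\qquad u+u_x=\int_x^\infty e^{x-y}m\,dy,\qquad |u_x|\le u\le C .
\]

\begin{lemma}\label{weyl}
There are $\la_0>0$ and functions $r_\pm(x;\zeta)$, $h_\pm(x;\zeta)$, analytic in $\zeta\in\C\setminus(-\infty,-\la_0]$ and real for real $\zeta$, with the following properties.
\begin{itemize}
\item[(a)] Each of the vectors
\[
\psi_1=(1,\ r_-(-\la),\ -\la h_-(-\la))^T,\qquad \psi_3=(1,\ -r_+(\la),\ \la h_+(\la))^T
\]
is a solution of $\Psi_x=U\Psi$ divided by its first component. For $|\zeta|<\la_0$ we have $|h_\pm|\le C$ and $|r_\pm-1|\le C|\zeta|\le\frac18$. Also $h_\pm(0)=u\pm u_x$.
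\item[(b)] If $\theta=\arg\zeta\in(0,\pi)$, then $r_\pm,h_\pm\ne0$ and $0\le\arg r_\pm\le\theta+\arg h_\pm\le\theta$.
\item[(c)] If $\zeta>0$, then $1\le r_\pm\le1+C\zeta$, $0<h_\pm\le C$ and $\zeta h_\pm^2\le2r_\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $(x,p,\la)\mapsto(-x,-p,-\la)$ exchanges the two signs, so we treat the minus sign. Put $\zeta=-\la$ and take the solution equal to $(1,1,\zeta)^T$ at $x=a$. The ratios $r=p/f$ and $h=g/(\zeta f)$ satisfy
\[
r_x=1-r^2+\zeta mh,\qquad h_x=m-rh,\qquad r(a)=h(a)=1 .
\]
As long as $|r-1|\le\frac18$, variation of constants gives $|h|\le C$ and $|r-1|\le C|\zeta|$. For small $|\zeta|$ these bounds therefore hold for all $x\ge a$. The difference of two solutions obeying them on $[a,\infty)$ satisfies
\[
\delta r_x=-(r+\tilde r)\,\delta r+\zeta m\,\delta h,\qquad \delta h_x=-r\,\delta h-\tilde h\,\delta r .
\]
In the supremum norm with weight $e^{(x-a)/2}$ this gives $\|\delta r\|\le C+C|\zeta|\|\delta h\|$ and $\|\delta h\|\le C+C\|\delta r\|$. Hence $r$ and $h$ converge as $a\to-\infty$ if $|\zeta|<\la_0$ and $\la_0$ is small.

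Now let $\theta=\arg\zeta\in(0,\pi)$. Call a vector \emph{ordered} if its components are nonzero and their arguments can be chosen with
\[
\arg f\le\arg p\le\arg g\le\arg f+\theta .
\]
The initial vector is ordered. For $\varepsilon\ge0$, each of the operations
\[
f\mapsto f+\varepsilon p,\qquad p\mapsto p+\varepsilon f,\qquad p\mapsto p+\varepsilon g,\qquad g\mapsto g+\varepsilon\zeta f
\]
preserves this property. By the Lie product formula, applied to step functions approximating $m$, the propagator from $a$ to $x$ is a limit of products of these operations, locally uniformly in $\zeta$. For $\zeta>0$ all components are positive. By Hurwitz's theorem, $f,p,g$ have no zeros in $\C\setminus(-\infty,0]$, and (b) holds for finite $a$. As $r$ and $h$ omit the negative axis, Vitali's theorem extends their convergence to the slit plane. The limits $r_-,h_-$ satisfy (a) and (b).

For $\zeta>0$ the differential equations give successively $r\ge1$, $h\le C$ and $r\le1+C\zeta$. Integrating $(g^2)_x=2\zeta mfg\le2\zeta(fp)_x$ from $-\infty$ gives $\zeta h_-^2\le2r_-$.
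\end{proof}

Put $D=r_-+r_++\zeta h_-h_+$. By (b), the arguments of the three terms differ pairwise by at most $\theta=|\arg\zeta|$. Hence
\begin{equation}\label{Dlow}
|D|\ge\cos(\theta/2)\big(|r_-|+|r_+|+|\zeta h_-h_+|\big).
\end{equation}
We decrease $\la_0$ so that $|D-2|\le1$ for $|\zeta|<\la_0$. For $\varphi=r_\pm,h_\pm$, Schwarz's lemma applied to $\sqrt\varphi$ as a function of $\sqrt\zeta$ gives
\begin{equation}\label{harn}
c(\pi-\theta)^2\le|\varphi(\zeta)|/\varphi(|\zeta|)\le C(\pi-\theta)^{-2}.
\end{equation}
Thus $r_\pm$, $h_\pm$ and $1/D$ are locally bounded in $\zeta$, uniformly in $x$ and $m$.

Define the row vectors
\[
\ell_1=\langle\,\cdot\,,\psi_3(-\la)\rangle=(r_+(-\la),\ 1,\ h_+(-\la)),\qquad
\ell_3=\langle\,\cdot\,,\psi_1(-\la)\rangle=(-r_-(\la),\ 1,\ -h_-(\la)).
\]
Then $\ell_1\psi_1=D(-\la)$ and $\ell_3\psi_3=-D(\la)$. Moreover $\ell_3\psi_1=\ell_1\psi_3=0$. Indeed, for small $\la$ each is a multiple of the pairing of two solutions that decay at the same end, and the identities extend by analyticity. We obtain complementary rank one projections
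\[
\Pi_1=\frac{\psi_1\ell_1}{D(-\la)},\qquad \Pi_3=-\frac{\psi_3\ell_3}{D(\la)},\qquad \Pi_2=I-\Pi_1-\Pi_3,
\]
which satisfy
\begin{equation}\label{sym}
\partial_x\Pi_j=[U,\Pi_j],\qquad \langle\Pi_j(\la)\Psi,\tilde\Psi\rangle=\langle\Psi,\Pi_{4-j}(-\la)\tilde\Psi\rangle .
\end{equation}
They are analytic at $\la=0$, with $\Pi_2(0)=(-u,-u_x,1)^T(0,0,1)$. For large $\la$ they are bounded by $C|\la|^k|\im\la|^{-l}$ for some $k,l$. As $\la\to\pm i\infty$, Lemma \ref{weyl}(c), \eqref{Dlow} and \eqref{harn} give
\begin{equation}\label{Pib}
(\Pi_j)_{11},\ (\Pi_j)_{12},\ (\Pi_j)_{23}=O(1),\qquad (\Pi_j)_{13}=O(|\la|^{-1/2}),\qquad (\Pi_j)_{21}=O(|\la|).
\end{equation}

For $|\la|<\la_0$, solutions in the ranges of $\Pi_1$ and $\Pi_3$ have exponential rates within $\frac18$ of $1$ and $-1$. The projections are bounded and $\tr U=0$, so solutions in the range of $\Pi_2$ have rates within $\frac14$ of $0$. The three ranges therefore consist of the solutions that are, respectively,
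\begin{equation}\label{rates}
O(e^{x/2})\text{ at }-\infty,\qquad O(e^{|x|/2})\text{ at both ends},\qquad O(e^{-x/2})\text{ at }+\infty .
\end{equation}

\subsection{Time evolution}

By a solution we mean a weak solution of \eqref{mom} with $m\in L^\infty(\R\times[0,t])$ for every $t$, and $u=\frac12e^{-|x|}*m$.

\begin{proposition}
Under \eqref{H} there is a unique global solution. It satisfies $m\ge0$ and
\[
\sup_{x\in\R,\ t\ge0}\int_x^{x+1}m(y,t)\,dy<\infty .
\]
\end{proposition}

\begin{proof}
Let $q(a,t)$ be the flow of $u^2$ and $J=q_a$. Then \eqref{mom} is equivalent to $m(q,t)J^{3/2}=m_0$. This gives the closed system
\[
\partial_t\log J=2uu_x,\qquad (u\pm u_x)(q(a,t),t)=\int_{\pm(a'-a)>0}e^{-|\int_a^{a'}J|}\,m_0(a')J(a')^{-1/2}\,da' .
\]
It is an ordinary differential equation for $\log J\in L^\infty$, Lipschitz on bounded sets. Since $|u_x|\le u$, its unique solution continues as long as $u$ stays bounded. The compatibility of \eqref{lax} in the variables $(a,t)$ uses only $J_t=2uu_xJ$, $(Jm)_t=-uu_xJm$ and $u_{xx}=u-m$, so it holds in this class.

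Fix a small $\la>0$. At $t=0$ take the solution $\Psi=f\psi_1$ with $f>0$, and evolve it along characteristics. It remains $O(e^{a/2})$ at $-\infty$, so
\[
g=-\la\int_{-\infty}^xmf,\qquad (\partial_t+u^2\partial_x)f=uu_xf+u\int_{-\infty}^xmf .
\]
Picard iteration in $e^{a/2}L^\infty(-\infty,a_0)$ shows that $f$ stays positive. Now $f-f_{xx}=-mg\ge0$, so $f\ge\frac12e^{-|x|}*(-mg)$. If $f_0$ is the minimum of $f$ on a unit interval $I$, it follows that
\[
f_0\ge\frac{\la}{2e}\int_Im(x)\int_{-\infty}^xmf\,dy\,dx\ge\frac{\la f_0}{4e}\Big(\int_Im\Big)^2 .
\]
This is the asserted bound, and it also bounds $u$.
\end{proof}

The preceding subsection thus applies uniformly at all points $P=(x,t)$, $t\ge0$. Write $O=(0,0)$ and $N=|x|+t$. Let $\Phi(P;\la)$ be the fundamental solution of \eqref{lax} with $\Phi(O)=I$. It is analytic for $\la\ne0$, and $\det\Phi=e^{t/\la}$.

One reaches $P$ from $O$ by a segment of length $O(N)$ on $t=0$ followed by a characteristic. Hence $\|\Phi^{\pm1}\|\le e^{CN}$ on compact subsets of $\C\setminus\{0\}$. Conjugating $U$ by $\operatorname{diag}(1,|\la|^{1/3},|\la|^{2/3})$ on the segment also gives
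\begin{equation}\label{growth}
\|\Phi^{\pm1}\|\le|\la|\exp(C|\la|^{1/3}N),\qquad|\la|\ge1 .
\end{equation}
The conditions \eqref{rates} are preserved in time. So $\Pi_j(P)\Phi=\Phi\,\Pi_j(O)$ for small $\la$, and by analyticity for all nonreal $\la$. In particular $\Phi\psi_1(O)=f_1(P;\la)\psi_1(P)$, where
\begin{equation}\label{dlog}
d\log f_1=r_-(-\la)\,dx+\big(uu_x+uh_-(-\la)-u^2r_-(-\la)\big)\,dt .
\end{equation}
Thus $\log f_1$ is analytic off $[\la_0,\infty)$, is $O(N)$ locally uniformly there, and equals $x$ at $\la=0$.

\subsection{The Weyl matrix and the scattering data}

On the plane $\ker\ell_3=\operatorname{ran}(\Pi_1+\Pi_2)$ we use the coordinates $(f,-g/\la)$. The ranges of $\Pi_1$ and $\Pi_2$ are spanned by
\[
Z=\begin{pmatrix}1\\h_-(-\la)\end{pmatrix},\qquad
Y=\begin{pmatrix}\la\,(h_+(-\la)+h_-(\la))\\ r_+(-\la)+r_-(\la)\end{pmatrix}.
\]
The identity $\ell_3\psi_1=0$ gives $Z\wedge Y=D(-\la)$. Define the \emph{Weyl matrix}
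\[
M(P;\la)=\frac{Z\odot Y}{Z\wedge Y}.
\]
It is unchanged when $Z$ or $Y$ is rescaled, and $M(\bar\la)=\overline{M(\la)}$. Direct computation gives
\begin{gather}
\det M=-\tfrac14,\qquad (\Pi_1-\Pi_2)\big|_{\ker\ell_3}=2M\begin{pmatrix}0&-1\\1&0\end{pmatrix},\label{MPi}\\
\im M=\frac{\rho(Z)\,Y\odot\bar Y-\rho(Y)\,Z\odot\bar Z}{|Z\wedge Y|^2}.\label{ImM}
\end{gather}

\begin{lemma}
$M(P;\cdot)$ is a matrix Herglotz function, and $M(P;i)$ is bounded uniformly in $P$.
\end{lemma}

\begin{proof}
Let $\theta=\arg\la\in(0,\pi)$. Lemma \ref{weyl}(b) and its complex conjugate give $\rho(Z)\ge0$. They also show that the four quotients $r/h$, with $r\in\{r_+(-\la),r_-(\la)\}$ and $h\in\{h_+(-\la),h_-(\la)\}$, have arguments in $[\theta-\pi,\theta]$. So $\im(r\,\overline{\la h})\le0$ in each case, and summing gives $\rho(Y)\le0$. Now use \eqref{ImM} and the uniform bounds.
\end{proof}

In particular $|M|\le C/|\im\la|$ on bounded sets, uniformly in $P$.

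For $\re\la>0$, \emph{including the positive axis}, $\ell_3$ and $\Pi_3$ are analytic. Conservation of the pairing gives $f_1(P;-\la)\,\ell_3(P)\Phi=\ell_3(O)$. Hence the restriction of $\Phi$ to $\ker\ell_3$ has determinant $e^{t/\la}f_1(P;-\la)$ in our coordinates. Let $T(P;\la)$ be this restriction divided by the square root of its determinant. Then $T$ is analytic in $\re\la>0$ and belongs to $SL_2(\R)$ for $\la>0$. It is $O(e^{CN})$ on compact sets, and
\begin{equation}\label{TM}
M(P)=TM(O)T^T,\qquad TZ(O)=\frac{f_1(P;\la)}{(e^{t/\la}f_1(P;-\la))^{1/2}}\,Z(P).
\end{equation}

The decomposition of $m_0$ in \eqref{H} enters through the next lemma.

\begin{lemma}\label{jost}
Near each $\la_*\in(0,\infty)\setminus\{\la_-\}$, the vector $Z(O;\la)$ has a nowhere vanishing multiple $Z_0(\la)$ with the following properties.
\begin{itemize}
\item If $\la_*<\la_-$, then $Z_0$ is analytic in a full neighborhood of $\la_*$ and real on $\R$.
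\item If $\la_*>\la_-$, then $Z_0$ is analytic for $\im\la>0$, continuous up to $\R$, and $\rho(Z_0)>0$ on $\R$.
\end{itemize}
The same holds for a multiple $Y_0$ of $Y(O;\la)$, with $\la_+$ in place of $\la_-$ and with $\rho(Y_0)<0$.
\end{lemma}

\begin{proof}
After mollifying, we may assume that $\bar m$ is smooth with $\bar m'\in L^1$. Take a small closed disc at $\la_*$, or an upper half-disc if $\la_*>\la_-$. Join it to the set $|\la|<\la_0$ by a compact strip in the open first quadrant.

For $\la$ in this set and $x$ near $-\infty$, the matrix $U$ with $m=\bar m(x)$ has simple eigenvalues, and $\re\nu_1\ge\re\nu_j$. Diagonalizing it leaves an integrable remainder. The usual Volterra equation then gives a solution asymptotic at $-\infty$ to $\exp(\int^x\nu_1)$ times the first eigenvector. This solution is continuous in $\la$, analytic in the interior, and real for real $\la<\la_-$. By \eqref{rates} and analytic continuation it spans the range of $\Pi_1$. For real $\la>\la_-$ it is independent of its complex conjugate, since $\nu_1\ne\bar\nu_1$. Its coordinates at $x=0$ form $Z_0$.

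The same construction at $+\infty$ gives a nowhere vanishing multiple $\ell$ of $\ell_1$. Since $\ell\psi_3=0\ne\ell_3\psi_3$, the cross product $\ell\times\ell_3$ does not vanish. Its coordinates form $Y_0$. For real $\la>\la_+$ the rows $\ell,\bar\ell$ are independent, and their common kernel is spanned by $\psi_3\notin\ker\ell_3$. So $Y_0$ is not a multiple of a real vector. The signs of $\rho(Z_0)$ and $\rho(Y_0)$ are inherited from the upper half-plane.
\end{proof}

It follows that $Z_0\wedge Y_0\ne0$ on $(\la_{\min},\infty)\setminus\{\la_{\max}\}$, and that $M(P)$ is continuous up to this set.

The zeros $\la_1<\la_2<\cdots$ of $Z_0\wedge Y_0$ in $(0,\la_{\min})$ are the \emph{eigenvalues}. They are the poles of $M(O)$ there, so they are simple. They lie in $[\la_0,\la_{\min})$ and can accumulate only at $\la_{\min}$. We set
\[
s_j=s_{\ka_+}(\la_j)>\xi_+ .
\]

\section{The growth exponent and its free boundary problem}\label{s3}

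Fix points $P_n=(x_n,t_n)$ with $t_n\to\infty$ and $x_n/t_n\to\xi\in[-\infty,\infty]$. Put $N_n=|x_n|+t_n$ and $(\hat x,\hat t)=\lim P_n/N_n$. Write
\[
T_n=T(P_n),\qquad M_n=M(P_n),\qquad Z_n=T_nZ_0,\qquad Y_n=T_nY_0 .
\]
By \eqref{dlog}, along a subsequence the limit
\[
F(\la)=\lim N_n^{-1}\log|f_1(P_n;\la)|
\]
exists locally uniformly off $[\la_0,\infty)$. It is harmonic, $F(0)=\hat x$, and $|F|\le C(1+|\la|)^{1/3}$ by the bounds on $\Phi^{\pm1}$. Define
\begin{equation}\label{sigma}
\sigma(\la)=2F(\la)-F(-\la)-\hat t\,\re\la^{-1}.
\end{equation}
Off the real axis, $Z(P_n)$ and $Y(P_n)$ are bounded and their wedge product is bounded below. Also $Z_n\wedge Y_n=Z_0\wedge Y_0$. With \eqref{TM} this gives, locally uniformly for nonreal $\la$ in the right half-plane,
\begin{equation}\label{exp}
\frac2{N_n}\log|Z_n|\to\sigma,\qquad \frac2{N_n}\log|Y_n|\to-\sigma,\qquad \frac2{N_n}\log\|T_n\|\to|\sigma| .
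\end{equation}

\subsection{Set up of the problem}

We write $\dn$ for the derivative with respect to $\im\la$, taken on the upper side of $\R$.

\begin{problem}\label{G}
Find a continuous function $F:\C\to\R$ with the following properties.

$\blacktriangleright$ Harmonicity and symmetry: $F$ is harmonic off $[\la_{\min},\infty)$, and $F(\bar\la)=F(\la)$.

$\blacktriangleright$ Normalization: $F(0)=\hat x$, and $\nabla F=O(|\la|^{-2/3})$ at infinity.

$\blacktriangleright$ Singularities: $\nabla F$ extends continuously to $\R$ from above, except at finitely many points $\la_*$, where it is $O(|\la-\la_*|^{-1/2})$.

$\blacktriangleright$ Boundary conditions: away from these points, the function \eqref{sigma} satisfies $\sigma\,\dn\sigma=0$ on $(0,\infty)$, and
\begin{align*}
\sigma&\ge0\ \text{ on }(\la_-,\infty), & \dn\sigma&\ge0\ \text{ on }(0,\la_-),\\
\sigma&\le0\ \text{ on }(\la_+,\infty), & \dn\sigma&\le0\ \text{ on }(0,\la_+).
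\end{align*}
\end{problem}

\begin{proposition}\label{solves}
The limit $F$ solves Problem \ref{G}. The function $H=(2\partial_\la\sigma)^2$ is meromorphic in $\re\la>0$ and real on the real axis. Its only possible poles there are simple poles at $\la_\pm$.
\end{proposition}

\begin{proof}
By \eqref{exp} and (F2), $|\sigma|$ extends subharmonically across $(0,\infty)$. Likewise $\sigma$ extends subharmonically across $(0,\la_-)$, and $-\sigma$ across $(0,\la_+)$.

Let $I$ be a small compact interval in $(\la_-,\infty)\setminus\{\la_+\}$. By \eqref{ImM} and (F3),
\[
\int_I|Y_n|^2\le C\int_I\tr\im M_n\le C .
\]
Bound $\log|Y_n|$ by its Poisson integral in the half-disc over $I$. At a fixed point the diameter contributes at most $O(1)$, and the arc at most $CN_n$ times its harmonic measure. Hence $\sigma\ge-C|\im\la|$ near the middle of $I$. In the same way, $\sigma\le C|\im\la|$ near each point of $(\la_+,\infty)\setminus\{\la_-\}$.

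Thus $\sigma$ is harmonic across $(0,\la_{\min})$ and vanishes continuously on $(\la_{\max},\infty)$. By reflection, $H$ is analytic across both intervals.

Consider a small disc centered in $(\la_{\min},\la_{\max})$. We assume $\la_-<\la_+$; otherwise replace $\sigma$ by $-\sigma$. Then $\sigma$ is superharmonic in the disc. Let $\sigma_1$ be the subharmonic extension of $|\sigma|$. Off the axis, $0\le\sigma_1-\sigma\le C|\im\la|$. Averaging over small discs extends this inequality to the axis, so $\sigma_1-\sigma$ is continuous. Hence $\sigma$ is both lower and upper semicontinuous. It is nonnegative on the axis, and harmonic on the open set $\{\sigma>0\}$, where it equals $\sigma_1$. So the measure $-\Delta\sigma\ge0$ is carried by $\R\cap\{\sigma=0\}$.

A bounded superharmonic function belongs to $H^1_{\rm loc}$. Let $\tilde\sigma$ be a continuous $H^1$ function, nonnegative on the axis and equal to $\sigma$ outside a compact subset of the disc. Then
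\[
\int\nabla\sigma\cdot\nabla(\tilde\sigma-\sigma)=\int\tilde\sigma\,d(-\Delta\sigma)\ge0,
\]
so $\sigma$ minimizes the Dirichlet integral among such functions. Take $\tilde\sigma=\sigma\circ({\rm id}+\varepsilon X)$, where $X$ is a test function with $X(\bar\la)=\overline{X(\la)}$. The first variation gives $\re\int H\,\partial_{\bar\la}X=0$, and the integral is real by symmetry. Every test function has the form $X_1+iX_2$ with $X_1,X_2$ of this kind. By Weyl's lemma, $H$ is analytic in the disc.

The bounded subharmonic function $\sigma_1$ has finite Dirichlet integral near $\la_\pm$. So $H$ is integrable there and has at most simple poles. This gives the required continuity and singularities. The boundary conditions follow from what was proved above, because $\Delta\sigma=2\,\dn\sigma\,\delta_\R$.

Finally, interior estimates give $\nabla F=O(|\la|^{-2/3})$ in $\re\la\le0$. Odd reflection across $(\la_{\max},\infty)$ gives the same bound for $\nabla\sigma$ in $\re\la\ge0$, and hence for $\nabla F$.
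\end{proof}

\begin{proposition}\label{unique}
Problem \ref{G} has only one solution.
\end{proposition}

\begin{proof}
Let $F,\tilde F$ be solutions, and put $G(\tau,\theta)=(F-\tilde F)(e^{\tau+i\theta})$ for $0\le\theta\le\pi$. The boundary conditions give $(\sigma-\tilde\sigma)\,\dn(\sigma-\tilde\sigma)\ge0$ on $(0,\infty)$. Therefore
\begin{equation}\label{pos}
\int_\R\big(2G(\tau,0)-G(\tau,\pi)\big)\,G_\theta(\tau,0)\,e^{-\tau}\,d\tau\ge0 .
\end{equation}
The function $G$ and its gradient are $O(e^\tau)$ at $-\infty$ and $O(e^{\tau/3})$ at $+\infty$. It is harmonic, and $G_\theta(\tau,\pi)=0$. So for $z=\frac12+ik$,
\[
\int_\R e^{-z\tau}G(\tau,\theta)\,d\tau=c(k)\cos\big(z(\pi-\theta)\big).
\]
Multiplied by $e^{-\tau/2}$, the first factor in \eqref{pos} is bounded, continuous and integrable, and the second is integrable. By Parseval's formula, the left side of \eqref{pos} is the limit as $\varepsilon\downarrow0$ of
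\[
\frac1{2\pi}\int_\R e^{-\varepsilon k^2}|c(k)|^2\,\re\big[(2\cos\pi z-1)\,\overline{z\sin\pi z}\big]\,dk .
\]
The real part equals $-(\frac12+2k\sinh\pi k)\cosh\pi k<0$. Hence $c=0$.
\end{proof}

Thus $F$ depends only on $\xi$ and $\ka_\pm$, and no subsequence was needed.

\subsection{Bands and gaps in the space-time regions}

Let $\Sigma=\Sigma(\xi)$ be the closure of $\{\la>0:H(\la)<0\}$. Then $\sigma=0$ on $\Sigma$, and $\sigma$ is harmonic across $(0,\infty)\setminus\Sigma$.

We say that $\xi$ lies in the \emph{shock region} if $\ka_->\ka_+$ and $\xi_-<\xi<\xi_+$. For all other $\xi$ put
\begin{equation}\label{kxi}
\ka(\xi)=\begin{cases}\ka_-,&\xi\le\xi_-,\\ \frac12\sqrt\xi,&\xi_-<\xi<\xi_+,\\ \ka_+,&\xi\ge\xi_+ .\end{cases}
\end{equation}
For a constant $\ka$ let $F^\ka=\re\big(\hat x\nu_1+\hat t\ka^2(\nu_1^{-1}-\nu_1)\big)$. The corresponding function \eqref{sigma} is $\re[\gamma(\hat x-\hat ts_\ka)]$. It satisfies
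\begin{equation}\label{const}
\begin{aligned}
\sigma&=\gamma\,(\hat x-\hat ts_\ka), & \dn\sigma&=0 &&\text{on }(0,\la(\ka)),\\
\sigma&=0, & \dn\sigma&=k'(\la)\,(\hat x-\hat tc_\ka) &&\text{on }(\la(\ka),\infty).
\end{aligned}
\end{equation}

\begin{proposition}\label{regions}
Outside the shock region, $F=F^\ka$ and $\Sigma=[\la(\ka),\infty)$, where $\ka=\ka(\xi)$. In the shock region,
\begin{equation}\label{onegap}
\Sigma=[\la_-,\alpha]\cup[\beta,\infty),\qquad \la_-<\alpha<\beta\le\la_+,
\end{equation}
with $\sigma<0$ on $(0,\la_-)$ and $\sigma>0$ on $(\alpha,\beta)$.
\end{proposition}

\begin{proof}
Outside the shock region, \eqref{const}, the inequalities $c_\ka<4\ka^2<s_\ka$ and the formulas for $\xi_\pm$ show that $F^{\ka(\xi)}$ solves Problem \ref{G}. Proposition \ref{unique} applies.

Let $\xi$ lie in the shock region. Then $\hat t>0$, so $H\not\equiv0$, and $[\la_+,\infty)\subset\Sigma\subset[\la_-,\infty)$. Since $H$ is meromorphic, $\Sigma$ is a finite union of intervals.

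\emph{There is a gap.} Suppose $\Sigma=[\la(\ka),\infty)$ with $\ka_+\le\ka\le\ka_-$. Proposition \ref{unique}, with both backgrounds equal to $\ka$, gives $F=F^\ka$. If $\ka<\ka_-$, then $\sigma(\la_-)\ge0$ forces $\xi\ge s_\ka(\la_-)>4\ka^2$. If $\ka>\ka_+$, then $\dn\sigma\le0$ forces $\xi\le\min_{[\la(\ka),\la_+]}c_\ka<4\ka^2$. So either $\ka=\ka_+$ and $\xi\ge\xi_+$, or $\ka=\ka_-$ and $\xi\le\xi_-$. Both are excluded.

\emph{A rational function.} Put
\[
\chi_1=2\partial_\la F,\qquad \chi_3(\la)=\chi_1(-\la),\qquad \chi_2=-\hat t\la^{-2}-\chi_1-\chi_3,\qquad \mathcal D=\prod_{i<j}(\chi_i-\chi_j)^2 .
\]
Then $H=(\chi_1-\chi_2)^2$, and
\[
\mathcal D=HR^2,\qquad R=\tfrac14(\hat t\la^{-2}+3\chi_3)^2-\tfrac14H .
\]
Here $\chi_3$ is analytic in $\re\la>0$ and real on the positive axis. The function $\mathcal D$ is even, hence meromorphic in $\C$. It is not identically zero. Indeed, only $\chi_2$ has a pole at $0$, and $\chi_1\equiv\chi_3$ would make $\Sigma$ empty.

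Let $d\le2$ be the number of poles of $H$ in $(0,\infty)$. They give $2d$ poles of $\mathcal D$, each of order three. At $0$ the pole has order at most six, because $\chi_1-\chi_3$ is odd. At infinity $\mathcal D=O(\la^{-4})$. So $\mathcal D$ is rational, and by evenness
\begin{equation}\label{budget}
\mathcal D\text{ has at most }1+3d\le7\text{ positive zeros, counted with multiplicity.}
\end{equation}

\emph{Each gap uses at least four zeros.} Let $(\alpha,\beta)$ be a gap of $\Sigma$. Since $\sigma$ vanishes at both ends, it has a critical point inside. There $H=(\sigma')^2$ has a double zero. At the ends $H$ changes sign. Since $\la_-<\alpha<\la_+$, the end $\alpha$ is a zero of $H$. The end $\beta$ is a zero or a pole. If it is a pole, then $R(\alpha)\ge0$ and $R(\beta-0)=-\infty$. So $R$ vanishes in $[\alpha,\beta)$, which gives two further zeros of $\mathcal D$.

By \eqref{budget} there is exactly one gap. In it $\sigma\ge0$. An interior zero of $\sigma$ would give two more critical points, hence eight zeros in all. So $\sigma>0$ in the gap.

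\emph{The lowest edge.} Let $\la_*=\min\Sigma$, and suppose that $\sigma\ge0$ somewhere in $(0,\la_*)$. Since $\sigma(0+)=-\infty$ and $\sigma(\la_*)=0$, there is an interior maximum. It raises the count to six, so $d=2$.

Then $H$ has a pole at $\la_*=\la_-$. To leading order, $\sigma=c\re\sqrt{\la_--\la}$ near this point, with $c\ne0$. The condition $\dn\sigma\le0$ gives $c<0$. So $\sigma$ also has a local minimum in $(0,\la_*)$, and the count reaches eight. This contradiction shows that $\sigma<0$ on $(0,\la_*)$. As $\sigma\ge0$ on $(\la_-,\infty)$, we get $\la_*=\la_-$.
\end{proof}

\section{Contribution from gaps and bands}\label{s4}

Pass to a subsequence along which $r_\pm(P_n)$ and $h_\pm(P_n)$ converge locally uniformly. The corresponding limits $M^\infty$ and $\Pi_j^\infty$ satisfy the algebraic identities and the bounds of Section \ref{s2}.

\subsection{The gaps}

\begin{lemma}\label{gaps}
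$M^\infty$ is analytic at $\la_*>0$ in each of the following cases:
\begin{itemize}
\item[(a)] $\la_*<\la_+$ and $\sigma(\la_*)>0$;
\item[(b)] $\la_*<\la_-$ and $\sigma(\la_*)<0$;
\item[(c)] $\la_*<\la_{\min}$ and $\la_*$ is not an eigenvalue.
\end{itemize}
\end{lemma}

\begin{proof}
In case (c), the $M_n$ are analytic in a fixed disc and bounded by $C/|\im\la|$. By (F1) they form a normal family.

In case (a), choose an analytic vector $X_0$ near $\la_*$ with $X_0\wedge Y_0=1$. Off the axis, $Z(O)$ is a multiple of $X_0+\varphi Y_0$ for a scalar function $\varphi$. Then $M(O)=X_0\odot Y_0+\varphi\,Y_0Y_0^T$, so $|\varphi|\le C/|\im\la|$. By \eqref{exp} and (F2), $Y_n\to0$ uniformly near $\la_*$. The functions
\[
M_n-\varphi\,Y_nY_n^T=T_n(X_0\odot Y_0)T_n^T
\]
are therefore analytic in a fixed disc, bounded by $C/|\im\la|$, and converge to $M^\infty$ off the axis. Again (F1) applies. Case (b) is symmetric.
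\end{proof}

\subsection{The bands}

The next lemma turns the exponential estimates \eqref{exp} into an exact statement about the limit.

\begin{lemma}\label{bands}
$\re M^\infty(\la+i0)=0$ for a.e.\ $\la\in\Sigma$. Consequently $M^\infty$ continues analytically from the upper half-plane through the interior of $\Sigma$, and the continuation equals $-M^\infty$.
\end{lemma}

\begin{proof}
Fix a real positive definite matrix $S$ with $\det S=1$, and put $\varphi_n=\tr(SM_n)$. These are Herglotz functions. Fix $\varepsilon\in(0,1)$ and a point $\la_*\ne\la_\pm$ with $H(\la_*)<0$. Almost every point of $\Sigma$ is of this kind. Suppose $\dn\sigma(\la_*)<0$, which implies $\la_*>\la_-$. For the opposite sign, exchange the roles of $Z$ and $Y$.

For real $\la$ near $\la_*$, expand $Y_0$ in the basis $Z_0,\bar Z_0$. Since $T_n\in SL_2(\R)$, we obtain
\[
M_n=\frac{i}{2\rho(Z_0)}\,Z_n\odot\bar Z_n+\eta(\la)\,Z_nZ_n^T,
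\]
where $\eta$ is continuous and independent of $n$. We have
\[
\bar Z_n^TSZ_n\ge2\rho(S^{1/2}Z_n)=2\rho(Z_0),\qquad |Z_n^TSZ_n|\le\bar Z_n^TSZ_n .
\]
Choose $I=[\la_*-2\delta,\la_*+2\delta]$ so small that $\dn\sigma<0$ and $|\eta-\eta(\la_*)|\le\varepsilon/(2\rho(Z_0))$ on $I$. Then
\begin{equation}\label{lower}
\im\varphi_n\ge1-\varepsilon+\im\big(\eta(\la_*)\,Z_n^TSZ_n\big)\qquad\text{on }I .
\end{equation}

Let $G_n(\la)=(aN_n/\pi)^{1/2}e^{-aN_n\la^2}$. We claim that, for a suitable $a>0$,
\begin{equation}\label{gauss}
\int_IG_n(\la-\la')\,Z_n^TSZ_n\,d\la\to0\qquad\text{uniformly for }\la'\in[\la_*-\delta,\la_*+\delta].
\end{equation}
Deform $I$ to the other three sides of a rectangle of height $y\le\delta/2$. On the vertical sides $|Z_n|^2\le e^{CN_n}$, with $C$ independent of $y$, while $|G_n|\le(aN_n)^{1/2}e^{-3a\delta^2N_n/4}$. Fix $a$ with $3a\delta^2/4>C$.

For small $y$ we have $\sigma\le-cy$ on the top side, with $c>0$ independent of $y$. By \eqref{exp}, the integrand there is at most $\exp\big(N_n(ay^2-cy+o(1))\big)$. Choosing $y<c/a$ proves \eqref{gauss}.

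Let $\phi\ge0$ be continuous and supported in $[\la_*-\delta,\la_*+\delta]$. By \eqref{lower} and \eqref{gauss},
\[
\liminf_{n\to\infty}\int_I(G_n*\phi)\,\im\varphi_n\,d\la\ge(1-\varepsilon)\int\phi\,d\la .
\]
Since $G_n*\phi\to\phi$ uniformly, (F3) gives $\tr(S\im M^\infty(\la+i0))\ge1-\varepsilon$ a.e.\ near $\la_*$. Now vary $\la_*$, let $\varepsilon\to0$, and let $S$ run through a countable dense set. Minimizing over $S$ yields
\[
\det\im M^\infty(\la+i0)\ge\tfrac14\qquad\text{a.e.\ on }\Sigma .
\]

At such a point, let $a_1,a_2\in\R$ be the eigenvalues of $(\im M^\infty)^{-1}\re M^\infty$. By \eqref{MPi},
\[
(a_1+i)(a_2+i)\det\im M^\infty=-\tfrac14 .
\]
Hence $a_2=-a_1$ and $1+a_1^2\le1$. So $\re M^\infty=0$.

For each real vector $e\ne0$, the bounded harmonic function $\arg(e^TM^\infty e)$ thus has boundary value $\pi/2$ a.e.\ on $\Sigma$. Schwarz reflection, applied to $\log(e^TM^\infty e)$, gives the asserted continuation.
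\end{proof}

Let $\mathcal S$ be the set of the speeds $s_j$, together with $\xi_+$ if $\ka_->\ka_+$. For $\xi\in\mathcal S$, let $\la_\xi\in(0,\la_+)$ solve $s_{\ka_+}(\la_\xi)=\xi$.

\begin{corollary}\label{cor}
$M^\infty$ is analytic at every point of $(0,\infty)\setminus\Sigma$, except possibly at $\la_\xi$ when $\xi\in\mathcal S$.
\end{corollary}

\begin{proof}
In the shock region, combine Proposition \ref{regions} with Lemma \ref{gaps}. For any other $\xi<\xi_+$, the constant $\ka=\ka(\xi)$ satisfies $\xi\le4\ka^2$ and $\la(\ka)\le\la_-$. So case (b) of the lemma covers $(0,\la(\ka))$.

For $\xi\ge\xi_+$, the function $\sigma$ has the sign of $\xi-s_{\ka_+}(\la)$ on $(0,\la_+)$. Cases (a)--(c) leave only a zero of $\sigma$ that is an eigenvalue or equals $\la_-$.
\end{proof}

\section{Reconstruction of the local profile}\label{s5}

\subsection{A function on the spectral curve}

We need a function $\mu_1$, analytic off $\Sigma$ and real on $\R\setminus\Sigma$. Setting
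\[
\mu_3(\la)=-\mu_1(-\la),\qquad \mu_2=\la^{-1}-\mu_1-\mu_3,\qquad s=\mu_1(0),
\]
we require the following properties.
\begin{itemize}
\item[(i)] Continuation through the interior of $\Sigma$ exchanges $\mu_1$ and $\mu_2$.
\item[(ii)] $\mu_1-\mu_2=O(|\la-\la_*|^{1/2})$ at each endpoint $\la_*$ of $\Sigma$, and at $\la_*=\la_\xi$ if $\xi\in\mathcal S$.
\item[(iii)] The $\mu_j$ have exact order $|\la|^{1/3}$ at infinity.
\end{itemize}
Outside the shock region we take \eqref{mu0} with $\ka=\ka(\xi)$. Here $s=\xi$ if $\xi\in\mathcal S$, and otherwise $s>4\ka^2$ is arbitrary.

In the shock region, take three copies of the sphere. Glue sheets $1$ and $2$ crosswise along $\Sigma$, and sheets $2$ and $3$ along $-\Sigma$. The resulting surface has six simple branch points, and all three sheets meet at infinity. So it has genus two.

The involution $(\la,j)\mapsto(-\la,4-j)$ fixes exactly the points $(0,2)$ and $\infty$, so the quotient has genus one. Up to scalars, there is therefore one invariant holomorphic differential $\omega$ and one anti-invariant differential $\omega'$. The zeros of $\omega$ are the two fixed points. The function $\mu=\omega'/\omega$ is odd and has at most simple poles there. Both poles occur, because the genus is positive.

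Normalize $\mu$ to have residue $1$ at $(0,2)$. It is then unique, and hence real. The sum of its branches is an odd rational function of growth $O(|\la|^{1/3})$, so it equals $1/\la$. The branches $\mu_j$ thus have all the required properties.

The $\chi_j\,d\la$ of Section \ref{s3} form an Abelian differential on this surface, with imaginary periods. It vanishes at $\alpha$, and also at $\beta$ if $\beta<\la_+$. These are the self-similar Whitham equations in the form of \cite{FFM}.

\subsection{The commuting matrix}

Define $L(P;\la)=\sum_j\mu_j(\la)\Pi_j(P;\la)$, and let $L^\infty$ be its limit along $P_n$. Let $(v,w)$ be the limit of $(u,u_x)(P_n)$.

\begin{lemma}\label{Lform}
$L^\infty=\mathcal L(s,v,w,b;\la)$ for some $b\in\R$. Hence \eqref{AB} holds with constants $A$ and $B\ne0$ that depend only on $\mu$. If $\Sigma=[\la(\ka),\infty)$ and $M^\infty$ has no singularity in $(0,\la(\ka))$, then $v=\ka$.
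\end{lemma}

\begin{proof}
For $\re\la>0$ write
\[
L^\infty=\mu_3\Pi_3^\infty+\tfrac12(\mu_1+\mu_2)(I-\Pi_3^\infty)+\tfrac12(\mu_1-\mu_2)(\Pi_1^\infty-\Pi_2^\infty).
\]
The first two terms are analytic. By \eqref{MPi}, Lemma \ref{bands} and Corollary \ref{cor}, the third is analytic except at the points $\la_*$ in (ii). There it is $O(|\la-\la_*|^{1/2}/|\im\la|)$, hence $O(|\la-\la_*|^{-1/2})$ by (F1). So these singularities are removable.

By \eqref{sym},
\begin{equation}\label{Lsym}
\langle L^\infty(\la)\Psi,\tilde\Psi\rangle+\langle\Psi,L^\infty(-\la)\tilde\Psi\rangle=0 .
\end{equation}
Thus $L^\infty$ is analytic in $\C\setminus\{0\}$. At $0$ it has a simple pole with residue $(-v,-w,1)^T(0,0,1)$. By (F1) it grows at most polynomially, so it is a Laurent polynomial.

Denote its entries by $L_{ij}$. By \eqref{Pib} and (iii), $L_{11}$ and $L_{12}$ are constants, $L_{21}$ has degree at most one, and
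\[
L_{13}=-v/\la,\qquad L_{23}=b-w/\la .
\]
The constant $b$ is real because $L^\infty(\bar\la)=\overline{L^\infty(\la)}$. Identity \eqref{Lsym} says that $L_{21}$ is even, hence constant, and that
\[
L_{22}(\la)=-L_{11}(-\la),\qquad L_{32}(\la)=\la L_{13}(-\la),\qquad L_{31}(\la)=-\la L_{23}(-\la).
\]
The trace gives $L_{33}=1/\la$. Letting $\la\to0$ in $L^\infty\psi_j^\infty=\mu_j\psi_j^\infty$ for $j=1,3$ gives
\[
L_{11}+L_{12}+v(v-w)=s,\qquad L_{11}-L_{12}-v(v+w)=-s,\qquad L_{21}-L_{11}+w(v-w)=s .
\]
So $L^\infty$ has the form \eqref{L}. Its eigenvalues $\mu_j$ determine the coefficients of \eqref{cubic}, and $B\ne0$ by (iii).

Under the hypothesis of the last assertion, the argument applies to \eqref{mu0} for every $s>4\ka^2$. The matrix $L^\infty$ is affine in $s$, and so is $b$. Hence
\[
b(s)^2(s-v^2)=\ka^2(s-\ka^2)^3
\]
is an identity of polynomials. Setting $s=v^2$ gives $v=\ka$.
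\end{proof}

A \emph{profile at speed $\xi$} is a locally uniform limit of $u(x_n+\cdot\,,t_n)$ with $t_n\to\infty$ and $x_n/t_n\to\xi$. Since $|u_x|\le u\le C$, every such sequence has a convergent subsequence.

\begin{proposition}\label{profiles}
The convergence to a profile holds in $C^1_{\rm loc}$.
\begin{itemize}
\item[(a)] In the shock region, the profiles at speed $\xi$ are the translates of one nonconstant periodic solution $W_\xi$ of \eqref{ode}. It depends only on $\xi$ and $\ka_\pm$.
\item[(b)] If $\xi\in\mathcal S$, every profile is $\ka_+$ or a translate of $Q_\xi$.
\item[(c)] For all other $\xi$, the only profile is the constant $\ka(\xi)$.
\end{itemize}
If the profile is constant, the projections $\Pi_j(P_n)$ converge to those of that constant.
\end{proposition}

\begin{proof}
Let $u_n=u(x_n+\cdot\,,t_n)\to v$ and $m_n=u_n-u_n''$. Fix $\la=i$ and put
\[
L_n(x)=L(x_n+x,t_n;\la),\qquad b_n=(L_n)_{23}+u_n'/\la .
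\]
Lemma \ref{Lform} applies to every sequence of points $(x_n+O(1),t_n)$. Therefore, locally uniformly in $x$,
\[
(L_n)_{13}\to-v/\la,\qquad (L_n)_{12}\to s-v^2,\qquad \im b_n\to0,\qquad b_n^2(s-v^2)\to B .
\]
The $b_n$ are bounded and continuous. So $B(s-v^2)$ is bounded below by a positive constant. Along a subsequence, $b_n\to b=\pm(B/(s-v^2))^{1/2}$ locally uniformly, with a fixed sign.

The $(1,3)$ entry of $\partial_xL_n=[U,L_n]$ reads
\[
\partial_x\big((L_n)_{13}+u_n/\la\big)=b_n-m_n(L_n)_{12}.
\]
The measures $m_n\,dx$ have bounded local mass and converge weakly to $v-v''\ge0$. In the limit, $b=(s-v^2)(v-v'')$. Thus $v$ solves \eqref{ode} and is smooth. Since $u_n''\le C$ and the limit is $C^1$, the derivatives converge locally uniformly. By Lemma \ref{Lform}, the first integral of $v$ equals $A$.

Assertion (b) now follows from Lemma \ref{phase}, and (c) from the last part of Lemma \ref{Lform}.

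In the shock region, suppose that $v$ is constant or homoclinic. Then \eqref{cubic} is the cubic of a constant state. Its roots \eqref{mu0} have at most one positive branch point, whereas $\mu_1$ has three. So $v$ is periodic and nonconstant, and Lemma \ref{phase} gives (a).

Finally, if $v\equiv\ka$, then $L^\infty=\mathcal L(s,\ka,0,(s-\ka^2)\ka;\la)$. The $\Pi_j^\infty$ are its spectral projections, which proves the last assertion.
\end{proof}

We normalize $W_\xi$ to have a maximum at $0$. When $\ka_->\ka_+$, we also set $W_\xi=\ka_-$ for $\xi\le\xi_-$, and $W_{\xi_+}=Q_{\xi_+}$.

\begin{corollary}\label{cont}
If $\ka_->\ka_+$, the map $\xi\mapsto W_\xi$ is continuous from $(-\infty,\xi_+]$ to $C^1_{\rm loc}$.
\end{corollary}

\begin{proof}
Let $\xi_n\to\xi$. By a diagonal argument, any sequence of profiles at the speeds $\xi_n$ has a subsequence converging in $C^1_{\rm loc}$ to a profile at speed $\xi$. It only remains to exclude that $W_{\xi_n}\to\ka_+$ for some $\xi_n\uparrow\xi_+$.

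In that case $\max W_{\xi_n}\to\ka_+$, so all translates of $W_{\xi_n}$ also tend to $\ka_+$. By Lemma \ref{phase} the centers tend to $\ka_+$, and along a subsequence the wave speeds tend to some $s\in[\ka_+^2,4\ka_+^2]$. Evaluate \eqref{AB} at a point where $W_{\xi_n}$ equals its center. This shows that the cubics converge to the cubic of the constant $\ka_+$ with speed $s$.

Each of these cubics has a multiple root at the branch point $\la=\la_-$, so the limit has one too. But at $\la_-<\la_+$ we have $\nu_1>\nu_2>0>\nu_3$ and $s_{\ka_+}(\la_-)>4\ka_+^2$. By \eqref{mu0} the three roots are distinct, a contradiction.
\end{proof}

\section{Contribution from the discrete spectrum}\label{s6}

We now show that each eigenvalue produces exactly one soliton.

\begin{proposition}\label{solitons}
For each eigenvalue $\la_j$ there are $\delta_0>0$ and a function $x_j(t)=s_jt+o(t)$ such that
\[
\sup_{|x/t-s_j|\le\delta_0}\big|u(x,t)-Q_{s_j}(x-x_j(t))\big|\to0\qquad(t\to\infty).
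\]
\end{proposition}

\begin{proof}
Choose $\delta_0$ so that $[s_j-\delta_0,s_j+\delta_0]$ contains neither $\xi_+$ nor another $s_i$. We work in the window $|x/t-s_j|\le\delta_0$. Choose a small closed disc $\Delta$ about $\la_j$ that contains no other eigenvalue. We require $\pm\sigma>0$ on $\Delta$ for $\xi=s_j\pm\delta_0$.

Put $e(P)=T(P;\la_j)Z_0(\la_j)$. The residue of $M(P)$ at $\la_j$ is a fixed nonzero multiple of $ee^T$. By (F1), $(\la-\la_j)M(P)$ is uniformly bounded near $\Delta$, so $e$ is bounded. The last part of Lemma \ref{Lform} shows that, in the window,
\begin{equation}\label{small}
t_n\to\infty\ \text{ and }\ e(P_n)\to0\qquad\Longrightarrow\qquad u(P_n)\to\ka_+ .
\end{equation}
From $f_x=p$, the equation $\ell_3\Psi=0$ and the definition of $T$,
\begin{equation}\label{rate}
\partial_x\log|[e]_1|=\tfrac12r_-(\la_j)-\la_jh_-(\la_j)\,[e]_2/[e]_1 .
\end{equation}
For the constant $\ka_+$, the right side equals $\gamma/2$ at the slope of $Z$ and $-\gamma/2$ at the slope of $Y$. Here $\gamma=\gamma(\la_j)>0$.

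\emph{Step 1: flat points.} Suppose $t_n\to\infty$ and $u(P_n)\to\ka_+$ in the window. The profile is then constant. By Proposition \ref{profiles}, $M_n$ converges uniformly on $\partial\Delta$ to the Weyl matrix of $\ka_+$, whose $(1,1)$ entry is analytic and zero-free on $\Delta$. By Rouch\'e's theorem,
\[
[Z_n]_1[Y_n]_1=(Z_0\wedge Y_0)\,(M_n)_{11}
\]
has exactly one zero in $\Delta$ for large $n$. So one of the two factors is zero-free.

The slopes of $Z_n$ and $Y_n$ are $((M_n)_{12}\mp\frac12)/(M_n)_{11}$. The slope belonging to the zero-free factor is analytic in $\Delta$, so its convergence on $\partial\Delta$ extends to $\la_j$. There it is the slope of $e$. Hence \eqref{rate} equals $\gamma/2+o(1)$ if $[Z_n]_1$ is zero-free, and $-\gamma/2+o(1)$ otherwise.

Call a point of the window \emph{flat} if $u\le\ka_++\delta$ there. All profiles in the window are at least $\ka_+$. So we can choose $\delta\in(0,Q_{s_j}(0)-\ka_+)$ such that, for large $t$,
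\begin{equation}\label{flat}
0<|e|\le C|[e]_1|,\qquad \big|\partial_x\log|[e]_1|\big|\ge\gamma/4\qquad\text{at all flat points.}
\end{equation}

\emph{Step 2: there is a soliton.} At both ends of the window $u\to\ka_+$. At the right end $Y_n\to0$ on $\Delta$, so $[Z_n]_1\to\infty$ on $\partial\Delta$. Since $[Z_n]_1$ is bounded at $\la_j$, it has a zero in $\Delta$. So \eqref{rate} is negative at the right end. In the same way it is positive at the left end.

By \eqref{flat}, the window therefore contains a non-flat point at every large time. Let $x_j(t)$ be a maximum point of $u(\cdot,t)$ in the window. Proposition \ref{profiles} gives $x_j(t)/t\to s_j$ and $u(x_j(t)+\cdot\,,t)\to Q_{s_j}$ locally uniformly.

\emph{Step 3: there is only one.} If the assertion failed, there would be times $t_n\to\infty$ with a second soliton, at a distance from $x_j(t_n)$ that tends to infinity. Between the two there would be an interval of flat points, with length tending to infinity and $u=\ka_++\delta$ at both ends. By \eqref{small}, $|e|$ is bounded below at both ends. By \eqref{flat}, it grows exponentially from one end to the other. This contradicts the boundedness of $e$.
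\end{proof}

\section{Long-time asymptotic behavior}\label{s7}

We can now state the main result. Recall that $\xi_\pm=4\ka_\pm^2$ if $\ka_-\le\ka_+$, and that otherwise $\xi_\pm$ are given by \eqref{edges}.

\begin{theorem}\label{main}
Let $\ka_\pm>0$, let $m_0$ satisfy \eqref{H}, and let $u$ be the global solution of \eqref{nov}--\eqref{data}. Let $s_1>s_2>\cdots>\xi_+$ be the speeds $s_{\ka_+}(\la_j)$ of its eigenvalues; there may be none, finitely many or infinitely many. As $t\to\infty$ the following statements hold.
\begin{itemize}
\item[\rm(i)] \emph{Rarefaction wave.} If $\ka_-\le\ka_+$, then with $\ka(\xi)$ given by \eqref{kxi},
\[
\sup_{x\le\xi_+t}\big(|u(x,t)-\ka(x/t)|+|u_x(x,t)|\big)\to0 .
\]

\item[\rm(ii)] \emph{Dispersive shock wave.} If $\ka_->\ka_+$, then for every $R>0$,
\[
\sup_{x\le\xi_+t}\ \inf_{y\in\R}\ \big\|u(x+\cdot\,,t)-W_{x/t}(y+\cdot)\big\|_{C^1[-R,R]}\to0 .
\]
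The family $W_\xi$ depends only on $\ka_\pm$ and is continuous in $\xi$. It equals $\ka_-$ for $\xi\le\xi_-$, and the soliton $Q_{\xi_+}$ for $\xi=\xi_+$. For $\xi_-<\xi<\xi_+$ it is a smooth nonconstant periodic travelling wave. Its spectral curve \eqref{cubic} has the finite branch points $\pm\la_-,\pm\alpha,\pm\beta$, where $(\alpha,\beta)$ is the gap \eqref{onegap} determined by Problem \ref{G}.

\item[\rm(iii)] \emph{Leading edge.} Let $t_n\to\infty$ and $x_n/t_n\to\xi_+$. If $\ka_-\le\ka_+$, then $u(x_n+\cdot\,,t_n)\to\ka_+$ in $C^1_{\rm loc}$. If $\ka_->\ka_+$, this sequence is precompact in $C^1_{\rm loc}$, and each limit is $\ka_+$ or a translate of $Q_{\xi_+}$.

\item[\rm(iv)] \emph{Soliton resolution.} There are functions $x_j(t)=s_jt+o(t)$ such that, for every $\xi>\xi_+$,
\[
\sup_{x\ge\xi t}\Big|u(x,t)-\ka_+-\sum_{s_j\ge\xi}\big(Q_{s_j}(x-x_j(t))-\ka_+\big)\Big|\to0 .
\]
The sum is finite.
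\end{itemize}
\end{theorem}

\begin{proof}
If one of the suprema did not tend to zero, it would stay positive along points $(x_n,t_n)$ with $t_n\to\infty$. We may assume that $x_n/t_n$ converges in $[-\infty,\infty]$ and that $u(x_n+\cdot\,,t_n)$ converges to a profile.

Statements (i) and (iii) then follow from Proposition \ref{profiles}. Statement (ii) follows from the same proposition and Corollary \ref{cont}.

In (iv) the sum is finite because the $s_j$ can accumulate only at $\xi_+$. If $x_n/t_n$ tends to some $s_j$, Proposition \ref{solitons} applies, and the other terms of the sum tend to zero. Otherwise every term of the sum tends to zero, and $u(x_n,t_n)\to\ka_+$ by Proposition \ref{profiles}(c).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AELT} K. Andreiev, I. Egorova, T. L. Lange, G. Teschl, Rarefaction waves of the Korteweg--de Vries equation via nonlinear steepest descent, \emph{J. Differential Equations} 261 (2016); arXiv:1602.02427.
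\bibitem{BSZ} A. Boutet de Monvel, D. Shepelsky, L. Zielinski, A Riemann--Hilbert approach for the Novikov equation, \emph{SIGMA} 12 (2016), 095.
\bibitem{BP} S. V. Breimesser, D. B. Pearson, Asymptotic value distribution for solutions of the Schr\"odinger equation, \emph{Math. Phys. Anal. Geom.} 3 (2000), 385--403.
\bibitem{DVZ} P. Deift, S. Venakides, X. Zhou, New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems, \emph{Int. Math. Res. Not.} (1997), no.~6.
\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, \emph{Ann. of Math.} 137 (1993), 295--368.
\bibitem{EGKT} I. Egorova, Z. Gladka, V. Kotlyarov, G. Teschl, Long-time asymptotics for the Korteweg--de Vries equation with step-like initial data, \emph{Nonlinearity} 26 (2013), 1839--1864.
\bibitem{EPT} I. Egorova, M. Piorkowski, G. Teschl, Asymptotics of KdV shock waves via the Riemann--Hilbert approach, \emph{Indiana Univ. Math. J.} 73 (2024).
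\bibitem{EJL} B. Ehrman, M. A. Johnson, S. Lafortune, Orbital stability of smooth solitary waves for the Novikov equation, arXiv:2403.10685.
\bibitem{FFM} H. Flaschka, M. G. Forest, D. W. McLaughlin, Multiphase averaging and the inverse spectral solution of the Korteweg--de Vries equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 739--784.
\bibitem{GPT} T. Grava, V. U. Pierce, F.-R. Tian, Initial value problem of the Whitham equations for the Camassa--Holm equation, \emph{Physica D} 238 (2009), 55--66.
\bibitem{GP} A. V. Gurevich, L. P. Pitaevskii, Nonstationary structure of a collisionless shock wave, \emph{Sov. Phys. JETP} 38 (1974), 291--297.
\bibitem{HLS} A. N. W. Hone, H. Lundmark, J. Szmigielski, Explicit multipeakon solutions of Novikov's cubically nonlinear integrable Camassa--Holm type equation, \emph{Dyn. Partial Differ. Equ.} 6 (2009), 253--289; arXiv:0903.3663.
\bibitem{HW} A. N. W. Hone, J. P. Wang, Integrable peakon equations with cubic nonlinearity, \emph{J. Phys. A} 41 (2008), 372002.
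\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{Khr} E. Ya. Khruslov, Asymptotics of the solution of the Cauchy problem for the Korteweg--de Vries equation with initial data of step type, \emph{Math. USSR Sb.} 28 (1976), 229--248.
\bibitem{Kri} I. M. Krichever, Integration of nonlinear equations by the methods of algebraic geometry, \emph{Funct. Anal. Appl.} 11 (1977), 12--26.
\bibitem{LL} P. D. Lax, C. D. Levermore, The small dispersion limit of the Korteweg--de Vries equation I--III, \emph{Comm. Pure Appl. Math.} 36 (1983).
\bibitem{Lew} H. Lewy, On a variational problem with inequalities on the boundary, \emph{J. Math. Mech.} 17 (1968), 861--884.
\bibitem{Mat} Y. Matsuno, Smooth multisoliton solutions and their peakon limit of Novikov's Camassa--Holm type equation with cubic nonlinearity, \emph{J. Phys. A} 46 (2013), 365203.
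\bibitem{Min} A. Minakov, Asymptotics of step-like solutions for the Camassa--Holm equation, \emph{J. Differential Equations} 261 (2016), 6055--6098.
\bibitem{Nov} V. Novikov, Generalizations of the Camassa--Holm equation, \emph{J. Phys. A} 42 (2009), 342002.
\bibitem{Rem} C. Remling, The absolutely continuous spectrum of Jacobi matrices, \emph{Ann. of Math.} 174 (2011), 125--171.
\bibitem{Ven} S. Venakides, Long time asymptotics of the Korteweg--de Vries equation, \emph{Trans. Amer. Math. Soc.} 293 (1986), 411--419.
\bibitem{WZF} Z. Wang, X. Zhou, E. Fan, The Cauchy problem for the Novikov equation under a nonzero background: Painlev\'e asymptotics in a transition zone, arXiv:2310.19278.
\bibitem{Whi} G. B. Whitham, Non-linear dispersive waves, \emph{Proc. Roy. Soc. London A} 283 (1965), 238--261.
\bibitem{YF} Y. Yang, E. Fan, Soliton resolution and large time behavior of solutions to the Cauchy problem for the Novikov equation with a nonzero background, \emph{Adv. Math.} 426 (2023), 109088; arXiv:2105.10085.
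\end{thebibliography}

\end{document}
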